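\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fT}{\mathfrak T}
\newcommand{\N}{\mathbb N}
\newcommand{\FO}{\mathrm{FO}}
\newcommand{\MSO}{\mathrm{MSO}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\mch}{\mathrm{mch}}
\newcommand{\fb}{\mathrm{fb}}
\newcommand{\fa}{\mathrm{fa}}
\newcommand{\br}{\mathrm{br}}
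\newcommand{\al}{\mathrm{al}}
\newcommand{\clone}{\mathrm{cl}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\sil}{\mathrm{sil}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\down}{{\mathord\downarrow}}

\title{Shelah-Stupp- and Muchnik-iteration\\
  and monadic second order logic over small sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Kuske reduced the multichain theory of the Shelah-Stupp-iteration of
  a structure to the weak monadic theory of that structure. We extend
  this reduction from multichains to all subsets of finitely branching
  trees, which is optimal, and from the finite sets to an arbitrary
  ideal on the base structure. We then determine, for every infinite
  cardinal~$\kappa$, which iterations are compatible with
  quantification over sets of size less than~$\kappa$. The finitary
  Shelah-Stupp- and Muchnik-iterations are compatible iff $\kappa$ is
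  regular, the infinitary Shelah-Stupp-iteration iff
  $\kappa\le\aleph_1$, and the infinitary Muchnik-iteration iff
  $\kappa=\aleph_1$. In all other cases, not even decidability is
  preserved. The case $\kappa=\aleph_1$ answers a question from
  Kuske's paper.
\end{abstract}

\noindent\emph{Keywords:} monadic second order logic, Muchnik's
theorem, tree automata.

\section{Introduction}

The monadic second order ($\MSO$) theory of the complete binary tree is
decidable by Rabin's theorem~\cite{Rab69}. Shelah and
Stupp~\cite{She75} turned this fact into a transfer principle. They
order the finite words over a structure $\fA$ by the prefix relation
and place a copy of $\fA$ on the children of each word. The
$\MSO$-theory of the resulting \emph{iteration} $\fA^*$ can then be
computed from that of~$\fA$. Muchnik~\cite{Sem84} added a \emph{clone
predicate}, which marks the words that end in two equal letters, and
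Walukiewicz~\cite{Wal02} proved that, even with this predicate, a
single reduction works for all base structures. One says that the
Muchnik-iteration is \emph{$\MSO$-compatible}. Blumensath and
Kreutzer~\cite{BluK05} obtained the same for counting and guarded
extensions of $\MSO$.

Restricting the range of the set variables changes the picture. Kuske
and Lohrey~\cite{KusL06} showed that first-order logic is compatible
with the Shelah-Stupp-iteration, but not with the Muchnik-iteration.
Kuske~\cite{Kus08} considered the weak logic $\MSO^\w$, whose set
variables denote finite sets. His main theorem reduces the theory of
$\fA^*$ with quantification over \emph{multichains}, i.e., finite
unions of chains, to the $\MSO^\w$-theory of~$\fA$. He also introduced
infinitary iterations, which include the $\omega$-words, and proved that
the infinitary Shelah-Stupp-iteration is $\MSO^\w$-compatible while the
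infinitary Muchnik-iteration is not. His paper ends with two questions:
whether the finitary Muchnik-iteration is $\MSO^\w$-compatible, and,
following a referee's suggestion, whether the Muchnik-iteration is
compatible with quantification over countable sets.

Weak monadic logic on infinitely branching trees has since been studied
by Jacobi~\cite{Jac13} and by Carreiro, Facchini, Venema, and
Zanasi~\cite{CFVZ}. Blumensath~\cite{Blu25} developed a general theory
of automata on trees whose successor sets carry a structure. It covers
weak and chain logics, among others, and yields several variants of
Muchnik's theorem. In view of these works, we claim no priority for
the $\MSO^\w$-compatibility of the finitary Muchnik-iteration, which
appears below as a consequence of a stronger statement.

This paper has two aims: to find the best form of Kuske's main theorem,
and to settle the compatibility question for every logic
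$\MSO^{<\kappa}$, whose set variables range over the sets of size less
than an infinite cardinal~$\kappa$.

We begin with the positive results. Multichains can be replaced by
arbitrary subsets of finitely branching subtrees of $\fA^*$, while the
logic on $\fA$ remains $\MSO^\w$. Over the binary tree, this is full
$\MSO$. No larger family of sets that is closed under subsets admits
such a reduction (Prop.~\ref{P-optimal}). Moreover, ``finite'' can be
replaced, on both sides, by membership in any ideal on the base
structure, and the reduction does not depend on the ideal
(Theorem~\ref{T-SS}). For the Muchnik-iteration and any regular
$\kappa$, we reduce quantification over languages that use fewer than
$\kappa$ letters to the $\MSO^{<\kappa}$-theory of the base structure
(Theorem~\ref{T-M}). It follows that both finitary iterations are
$\MSO^{<\kappa}$-compatible for regular $\kappa$, and that all four
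iterations are compatible with quantification over countable sets.

The proofs use automata whose transitions are given by formulas, as
in~\cite{Wal02,Blu25}, and the classical complementation by means of
games~\cite{GurH82,EmeJ91}. The difficulty is that neither a run on the
whole tree nor a strategy against all such runs is a small set. We
therefore work with runs on small subtrees, and show that the base
logic can tell whether a run can be completed outside a given subtree.

The negative results show that there are no further cases of
compatibility. For singular $\kappa$, the iteration can tell a set of
size $\mathrm{cf}(\kappa)$ from all finite sets, which is impossible in
the base structure. For $\kappa\ge\aleph_2$, the infinitary iterations
fail as well. If $\kappa>2^{\aleph_0}$, this is a consequence of the
undecidability of the monadic theory of the real
line~\cite{She75,GurS82}. Our argument also covers
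$\aleph_2\le\kappa\le2^{\aleph_0}$ and needs no assumption beyond ZFC.
The complete classification is Theorem~\ref{T-summary}.

\section{Preliminaries}

\subsection{Logics}

Base structures are nonempty and have a finite signature $\sigma$ that
consists of relation symbols of positive arity. Formulas are those of
monadic second order logic. If $I$ is a family of subsets of a
structure $\fA$, then $\fA\models^I\varphi$ means that $\varphi$ holds
when all set variables range over~$I$. An \emph{ideal} on a set $A$ is
a family of subsets of $A$ that contains all finite sets and is closed
under subsets and finite unions. It may contain $A$ itself.

Throughout, $\kappa$ is an infinite cardinal. The ideal of all subsets
of $A$ of size less than $\kappa$ is denoted $[A]^{<\kappa}$, and the
corresponding logic is $\MSO^{<\kappa}$. Thus
$\MSO^{<\aleph_0}=\MSO^\w$, and $\MSO^{<\aleph_1}$ quantifies over
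countable sets. Note that $\aleph_0$ is regular.

As in~\cite{Kus08}, a transformation $t$ of structures is
\emph{$(\mathcal K,\mathcal L)$-compatible} if, for each signature,
there is a computable map $\red$ on sentences such that, for all $\fA$
and $\varphi$, the sentence $\varphi$ belongs to the $\mathcal K$-theory
of $t(\fA)$ iff $\red(\varphi)$ belongs to the $\mathcal L$-theory
of~$\fA$. For $\mathcal K=\mathcal L$, we say \emph{$\mathcal
K$-compatible}. We say that $t$ \emph{destroys $\mathcal
K$-decidability} if there is a structure $\fA$ whose $\mathcal
K$-theory is decidable while that of $t(\fA)$ is not. This clearly
rules out $\mathcal K$-compatibility.

\subsection{The iterations and their ideals}

Let $A^\infty=A^*\cup A^\omega$, ordered by the prefix
relation~$\preceq$. We write $\down X$ for the set of finite prefixes of
words from $X\subseteq A^\infty$, and $\down x$ for $\down\{x\}$. For
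$X\subseteq A^*$ and $u\in A^*$, let
\[
  X(u)=\{a\in A\mid ua\in X\}\ .
\]
A \emph{tree} is a nonempty prefix-closed set $T\subseteq A^*$. Its set
of infinite branches is $[T]=\{w\in A^\omega\mid\down w\subseteq T\}$.

The \emph{infinitary Shelah-Stupp-iteration} of
$\fA=(A,(R)_{R\in\sigma})$ is
$\fA^\infty=(A^\infty,\preceq,(\hat R)_{R\in\sigma},\varepsilon)$,
where $\hat R$ consists of the tuples $(ua_1,\dots,ua_n)$ with $u\in
A^*$ and $(a_1,\dots,a_n)\in R$. Its substructure on $A^*$ is the
\emph{finitary Shelah-Stupp-iteration}~$\fA^*$. Adding the predicate
$\clone=\{uaa\mid u\in A^*,a\in A\}$ gives the \emph{infinitary} and
\emph{finitary Muchnik-iterations} $(\fA^\infty,\clone)$ and
$(\fA^*,\clone)$.

An ideal $I$ on $A$ gives rise to two ideals on $A^*$. One bounds the
branching, the other the alphabet:
\begin{align*}
  \br(I)&=\{X\subseteq A^*\mid(\down X)(u)\in I\text{ for all }u\in A^*\}\ ,\\
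  \al(I)&=\{X\subseteq A^*\mid X\subseteq B^*\text{ for some }B\in I\}\ .
\end{align*}
Both are closed under $\down$, and $\al(I)\subseteq\br(I)$. If $I$ is
the ideal of finite sets, we call the members of $\br(I)$
\emph{finitely branching}, and we write $\MSO^\fb$ and $\MSO^\fa$ for
the logics that quantify over $\br(I)$ and $\al(I)$, resp. The logic
that quantifies over multichains is $\MSO^\mch$.

\begin{example}\label{E-ideals}
  (1) By K\"onig's lemma, a finitely branching set $X$ is finite iff
  every nonempty subset of $\down X$ has a maximal element. So
  finiteness is expressible in $\MSO^\fb$ and in $\MSO^\fa$.

  (2) A set $X$ is a multichain iff it is finitely branching and only
  finitely many words have more than one child in $\down X$. By (1),
  $\MSO^\mch$ can be translated into $\MSO^\fb$.

  (3) If $\kappa$ is uncountable, then
  $\al([A]^{<\kappa})=[A^*]^{<\kappa}$.
\end{example}

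We will use the following results of Kuske.

\begin{proposition}[{\cite[Sections 1 and 5]{Kus08}}]\label{P-Kuske}
  There are countably infinite rooted trees $\fT_\omega$ and
  $\fT_\infty$, regarded as partial orders, with the same decidable
  $\MSO^\w$-theory such that $\fT_\infty$ has an infinite branch and
  $\fT_\omega$ has none. For every $M\subseteq\N$, there is a structure
  $\fA_M$ with this same $\MSO^\w$-theory such that $M$ is reducible to
  the $\MSO^\w$-theory of $(\fA_M^\infty,\clone)$.
\end{proposition}

\subsection{Parity games}

A \emph{game} consists of a set $V$ of positions, a priority function
$\Omega:V\to\{0,\dots,d\}$, and a family $\cE(v)$ of subsets of $V$ for
each $v\in V$. At position $v$, Eve chooses $H\in\cE(v)$ and Adam
chooses the next position from~$H$. A player who cannot choose loses.
Eve wins an infinite play if it satisfies the \emph{parity condition}:
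the least priority that occurs infinitely often is even. The following
facts hold for sets $V$ of any cardinality~\cite{EmeJ91,Wal02}; see
\cite[Section~4]{Blu25} for the version with alternating moves used
here.
\begin{enumerate}[(G1)]
\item Every position is won by one of the players. Each player has a
  strategy that wins from all positions won by that player and is
  \emph{positional}, i.e., depends only on $v$ (for Eve) or on $(v,H)$
  (for Adam).
\item The set of positions won by Eve is the nested fixed point
  \[
    \nu Z_0\,\mu Z_1\,\nu Z_2\cdots Z_d\,.\
    \{v\in V\mid\exists H\in\cE(v)\ \forall v'\in H:
       v'\in Z_{\Omega(v')}\}
  \]
  in the powerset of $V$, with greatest fixed points at even and least
  fixed points at odd indices.
\end{enumerate}

\section{Automata with small runs}
\label{S-automata}

We treat both finitary iterations at once. \emph{In this section, $\fA$
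is a $\sigma$-structure with universe~$A$, and we are in one of the
following two settings.}
\begin{itemize}
\item[(S)] $I$ is any ideal on $A$, $J=\br(I)$, and $C_u=\emptyset$ for
  all $u\in A^*$.
\item[(M)] $I=[A]^{<\kappa}$ with $\kappa$ regular, $J=\al(I)$,
  $C_\varepsilon=\emptyset$, and $C_{ua}=\{a\}$ for $u\in A^*$ and $a\in
  A$.
\end{itemize}
So in setting (M), we have $C_u=\clone(u)$. All constructions below are
effective. They may depend on the setting, but never on $\fA$, $I$,
or~$\kappa$.

\subsection{Definition and normal form}

An \emph{automaton} of arity $\ell\ge0$ is a tuple
$\cM=(Q,Q_0,\out,(\delta_q)_{q\in Q},F)$. Here, $Q$ is a finite set of
states, $Q_0\subseteq Q$, $\out$ maps states to subsets of
$\{1,\dots,\ell\}$, each $\delta_q(C,(P_r)_{r\in Q})$ is a formula over
$\sigma$ with the indicated free set variables, and $F\subseteq
Q^\omega$ is $\omega$-regular. If $F$ is the parity condition for some
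priority function on $Q$, then $\cM$ is a \emph{parity automaton}.

A \emph{move for $(C,q)$} is a tuple $\bar P=(P_r)_{r\in Q}$ of pairwise
disjoint sets from $I$ with $\fA\models^I\delta_q(C,\bar P)$. A
\emph{run} is a map $\rho:D\to Q$ on a tree $D\in J$ such that
\begin{enumerate}[(R1)]
\item $\rho(\varepsilon)\in Q_0$,
\item for every $u\in D$, the sets $P_r=\{a\in D(u)\mid\rho(ua)=r\}$
  form a move for $(C_u,\rho(u))$, and
\item the sequence of states along every infinite branch of $D$ belongs
  to~$F$.
\end{enumerate}
The \emph{output} of $\rho$ is the tuple $(X_1,\dots,X_\ell)$ with
$X_i=\{u\in D\mid i\in\out(\rho(u))\}$. The set of outputs of runs is
$L(\cM)\subseteq J^\ell$.

\begin{lemma}\label{L-normal}
  Every automaton can be transformed into a parity automaton with the
  same outputs and the following property: every run can be extended,
  without changing its output, to any larger tree from~$J$.
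\end{lemma}

\begin{proof}
  By McNaughton's theorem (see~\cite{Tho97}), $F$ is accepted by a
  deterministic parity word automaton. Let $S$ be its set of states,
  $s_0$ its initial state, and $(s,q)\mapsto s.q$ its transition
  function. Take $Q\times S$ as new states and $Q_0\times\{s_0\}$ as
  initial states. The state $(q,s)$ has the output of $q$ and the
  priority of~$s$. Its formula states $\delta_q(C,(P_{(r,s.q)})_{r\in
  Q})$ and $P_{(r,s')}=\emptyset$ for all $r$ and all $s'\ne s.q$. The
  runs of this parity automaton correspond bijectively to the original
  ones.

  Now add a state $\bot$ with empty output and priority~$0$. Its
  formula states $P_r=\emptyset$ for all $r\ne\bot$. The other formulas
  are unchanged and so do not mention~$P_\bot$. Deleting the nodes
  labelled $\bot$ from a run gives a run of the previous automaton, and
  any run can be extended by labelling all new nodes with~$\bot$.
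\end{proof}

\subsection{Silent runs}

Let $\cM$ be a parity automaton, $a\in A$, and $q\in Q$. A \emph{silent
run from $(a,q)$} is a map $\rho:aD\to Q$, for some tree $D\in J$, such
that $\rho(a)=q$, all values of $\rho$ have empty output, and (R2) and
(R3) hold for the nodes and branches of~$aD$. Since $C_{uav}=C_{av}$, a
silent run can be moved from the node $a$ to any node $ua$ and back.

\begin{lemma}\label{L-silent}
  From a parity automaton and a state $q$, one can compute a formula
  $\sil_q(x)$ such that $\fA\models^I\sil_q(a)$ iff there is a silent
  run from $(a,q)$.
\end{lemma}

\begin{proof}
  In setting (S), consider the following game on~$Q$, with the
  priorities of the automaton. A set $H\subseteq Q$ belongs to $\cE(p)$
  iff $\out(p)=\emptyset$ and $H=\{r\mid P_r\ne\emptyset\}$ for some
  move $\bar P$ for $(\emptyset,p)$. If there is a silent run from
  $(a,q)$, then Eve wins from $q$ by following it: she offers the set of
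  states at the children of the current node, and proceeds to a child
  with the state chosen by Adam. Conversely, suppose she wins from~$q$.
  Fix a positional winning strategy and, for each state that she wins,
  a move realizing her choice. Applying these moves from the node $a$
  downwards yields a silent run. Its domain belongs to $\br(I)$ because
  all components of a move belong to~$I$.

  Each condition $H\in\cE(p)$ is expressed by a sentence over $\sigma$.
  There are only finitely many possible functions $\cE$, and each of
  the resulting finite games can be solved. So let $\sil_q$ be the
  sentence stating that $\cE$ is one of the functions for which Eve
  wins from~$q$.

  In setting (M), define for each $B\in I$ a game $G_B$ on $B\times Q$.
  The position $(b,p)$ has the priority of~$p$. If
  $\out(p)\ne\emptyset$, then $\cE(b,p)=\emptyset$. Otherwise,
  $\cE(b,p)$ consists of the sets $\bigcup_r P_r\times\{r\}$ where $\bar
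  P$ is a move for $(\{b\},p)$ all of whose components are contained
  in~$B$. (The formula $\delta_p$ is still evaluated in all of $\fA$.)
  The letters that occur in a silent run from $(a,q)$ form a set $B\in
  I$, and Eve wins $G_B$ from $(a,q)$ by following that run. Conversely,
  a winning strategy in $G_B$ from $(a,q)$ unfolds into a silent run
  whose domain is contained in~$B^*$.

  It remains to express that Eve wins $G_B$ from $(x,q)$ for some $B\in
  I$ with $x\in B$. A subset of $B\times Q$ is a $Q$-tuple of subsets
  of $B$, and \emph{all} subsets of $B$ belong to~$I$. The operator in
  (G2) is therefore definable with parameter~$B$. So are its nested
  fixed points, since the least fixed point of a monotone operator $f$
  is the intersection of all $Z$ with $f(Z)\subseteq Z$, and the
  greatest one is the union of all $Z$ with $Z\subseteq f(Z)$.
\end{proof}

This allows us to prescribe the domain of a run.

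\begin{proposition}\label{P-domain}
  From an automaton $\cM$, one can compute a parity automaton $\cM'$
  such that the following holds for every tree $D\in J$ and every tuple
  $\bar X$ of subsets of $D$: we have $\bar X\in L(\cM)$ iff $\bar X$ is
  the output of a run of $\cM'$ whose domain is exactly~$D$.
\end{proposition}

\begin{proof}
  We may assume that $\cM$ is as in Lemma~\ref{L-normal}. We change only
  its formulas. The new formula $\delta'_q(C,\bar P)$ states that $\cM$
  has a move $\bar P{}'$ for $(C,q)$ such that, for all $r\in Q$,
  \[
    P_r\subseteq P'_r\quad\text{and}\quad
    \forall x\in P'_r\setminus P_r:\sil_r(x)\ .
  \]

  Let $\bar X\in L(\cM)$. Then $\bar X$ is the output of a run $\rho$ of
  $\cM$ whose domain contains~$D$. If $u\in D$ and $ua\notin D$ lies in
  this domain, then $uaA^*$ is disjoint from all~$X_i$. Hence the part
  of $\rho$ that starts in $ua$ gives a silent run from $(a,\rho(ua))$.
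  So the restriction of $\rho$ to $D$ is a run of $\cM'$ with
  output~$\bar X$.

  Conversely, let $\rho:D\to Q$ be a run of $\cM'$ with output~$\bar X$.
  The \emph{type} of $u\in D$ is the triple $(C_u,\rho(u),\bar P)$, with
  $\bar P$ as in~(R2). For each type that occurs, fix one witness $\bar
  P{}'$, and fix a silent run from $(a,r)$ for all $r\in Q$ and $a\in
  P'_r\setminus P_r$. At every node $u$ of this type, attach these runs
  at the respective children $ua$. These children are distinct and lie
  outside $D$, since the sets $P'_r$ are pairwise disjoint. The
  resulting labelled tree has output $\bar X$ and satisfies (R1) and
  (R2) for~$\cM$. It satisfies (R3) because each branch either stays in
  $D$ or ends in one of the attached runs.

  We have to check that its domain belongs to~$J$. In setting (S), this
  follows from (R2). In setting (M), fewer than $\kappa$ types occur:
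  for $\kappa=\aleph_0$, because $D$ uses finitely many letters, and
  otherwise because $|D|<\kappa$. For each type, we fixed fewer than
  $\kappa$ silent runs, each with fewer than $\kappa$ letters. As
  $\kappa$ is regular, fewer than $\kappa$ letters are used altogether.
\end{proof}

\subsection{Complementation}

Once the domain is prescribed, the usual game argument applies.

\begin{proposition}\label{P-complement}
  From an automaton $\cM$ of arity $\ell$, one can compute an automaton
  $\cN$ with $L(\cN)=J^\ell\setminus L(\cM)$.
\end{proposition}

\begin{proof}
  Let $\cM'$ be the parity automaton from Prop.~\ref{P-domain}, with
  states $Q$ and initial states~$Q_0$. The states of $\cN$ are the pairs
  $(c,R)$ with $c\subseteq\{1,\dots,\ell\}$ and $R\subseteq Q\times Q$.
  Such a state has output~$c$, and it is initial if $R=\{(q,q)\mid q\in
  Q_0\}$. Its formula, in the variables $C$ and $Y_{(c',R')}$, states:
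  \begin{quote}
    For every $(p,q)\in R$ with $\out(q)=c$ and every move $\bar P$ of
    $\cM'$ for $(C,q)$ with $\bigcup_rP_r=\bigcup_{c',R'}Y_{(c',R')}$,
    there are $r$ and $(c',R')$ such that $(q,r)\in R'$ and $P_r\cap
    Y_{(c',R')}\ne\emptyset$.
  \end{quote}
  A sequence $(c_n,R_n)_{n\in\N}$ is accepting if no sequence
  $(q_n)_{n\in\N}$ with $q_0\in Q_0$ and $(q_n,q_{n+1})\in R_{n+1}$ for
  all $n$ satisfies the parity condition of~$\cM'$. This property is
  $\MSO$-definable over $(\N,\le)$ and hence effectively
  $\omega$-regular by B\"uchi's theorem (see~\cite{Tho97}).

  Let $u\mapsto(c_u,R_u)$ be a run of $\cN$ with domain $D$ and output
  $\bar X$, and suppose $\bar X\in L(\cM)$. Then $\cM'$ has a run $\rho$
  with the same domain and output, so $\out(\rho(u))=c_u$ for all $u\in
  D$. If $\rho(u)$ is the second component of a pair in $R_u$, as it is
  for $u=\varepsilon$, then the above formula provides a child $ua\in D$
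  with $(\rho(u),\rho(ua))\in R_{ua}$. By induction, we obtain an
  infinite branch on which the two runs cannot both satisfy~(R3). Hence
  $\bar X\notin L(\cM)$.

  Now let $\bar X\in J^\ell\setminus L(\cM)$. Choose a tree $D\in J$
  that contains all $X_i$, and put $c_u=\{i\mid u\in X_i\}$. Consider
  the following game on $D\times Q$, with the priorities of~$\cM'$. If
  $\out(q)\ne c_u$, then $\cE(u,q)=\emptyset$. Otherwise, $\cE(u,q)$
  consists of the sets $\{(ua,r)\mid r\in Q,a\in P_r\}$ where $\bar P$
  is a move of $\cM'$ for $(C_u,q)$ with $\bigcup_rP_r=D(u)$. A winning
  strategy for Eve from a position in $\{\varepsilon\}\times Q_0$ would
  label $D$, from the root downwards, with a run of $\cM'$ with
  output~$\bar X$. There is no such run. By (G1), Adam has a positional
  strategy that wins from all these positions. Call a play
  \emph{conforming} if it starts in one of them and follows this
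  strategy.

  Let $R_\varepsilon=\{(q,q)\mid q\in Q_0\}$. For $ua\in D$, let
  $R_{ua}$ be the set of pairs $(q,r)$ such that some conforming play
  passes from $(u,q)$ to $(ua,r)$. We claim that $u\mapsto(c_u,R_u)$ is
  a run of~$\cN$. If $(p,q)\in R_u$, then a conforming play reaches
  $(u,q)$, so Adam's strategy has an answer to each choice of Eve at
  this position. This gives~(R2). Next, let $u_0\prec u_1\prec\cdots$
  be the nodes of an infinite branch of $D$, let $q_0\in Q_0$, and let
  $(q_n,q_{n+1})\in R_{u_{n+1}}$ for all~$n$. Since the strategy is
  positional, the positions $(u_n,q_n)$ form a conforming play. So they
  violate the parity condition, which gives~(R3). Thus $\bar X\in
  L(\cN)$.
\end{proof}

\section{Finitary iterations are $\MSO^{<\kappa}$-compatible for
  regular $\kappa$}
\label{S-finitary}

We now translate formulas into automata, and automata into sentences
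about the base structure.

\begin{theorem}\label{T-SS}
  There is a computable function $\red$ such that, for every
  $\sigma$-structure $\fA$, every ideal $I$ on its universe, and every
  sentence~$\varphi$,
  \[
    \fA^*\models^{\br(I)}\varphi\iff\fA\models^I\red(\varphi)\ .
  \]
  In particular, the finitary Shelah-Stupp-iteration is
  $(\MSO^\fb,\MSO^\w)$-compatible.
\end{theorem}

\begin{theorem}\label{T-M}
  There is a computable function $\red$ such that, for every
  $\sigma$-structure $\fA$, every ideal $I=[A]^{<\kappa}$ with $\kappa$
  regular, and every sentence~$\varphi$,
  \[
    (\fA^*,\clone)\models^{\al(I)}\varphi\iff\fA\models^I\red(\varphi)\ .
  \]
  In particular, the finitary Muchnik-iteration is
  $(\MSO^\fa,\MSO^\w)$-compatible.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{T-SS} and \ref{T-M}]
  We work in setting (S) and (M), resp. We may assume that formulas have
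  only set variables and are built by $\lor$, $\neg$, and $\exists$ from
  the following atomic formulas:
  \begin{enumerate}[(a)]
  \item $X_i\subseteq X_j$,
  \item $ua\in X_i$ implies $u\in X_j$, for all $u\in A^*$ and $a\in A$,
  \item $\hat R\cap(X_{i_1}\times\dots\times X_{i_n})=\emptyset$ for
    $R\in\sigma$, and
  \item $X_i\cap\clone=\emptyset$, in setting (M) only.
  \end{enumerate}
  Indeed, singletons are definable from~(a). Since $J$ contains all
  finite sets, $x\preceq y$ holds iff every set from $J$ that contains
  $y$ and is closed under taking parents also contains~$x$. This defines
  $\preceq$, and hence $\varepsilon$, from (a) and~(b).

  By induction on $\varphi(X_1,\dots,X_\ell)$, we construct an automaton
  whose outputs are the tuples from $J^\ell$ that satisfy~$\varphi$. For
  atomic formulas, the states are the subsets $c$ of $\{1,\dots,\ell\}$,
  with $\out(c)=c$. All states are initial and all sequences are
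  accepting. With the abbreviation $Y_i=\bigcup_{c'\ni i}P_{c'}$, the
  formula $\delta_c$ is, in the four cases,
  \[
    i\in c\to j\in c,\qquad Y_i\ne\emptyset\to j\in c,\qquad
    R\cap(Y_{i_1}\times\dots\times Y_{i_n})=\emptyset,\qquad
    Y_i\cap C=\emptyset\ .
  \]
  For a disjunction, take the disjoint union of the two automata, and
  let each formula require in addition that the variables of the other
  automaton are empty. For $\exists X_\ell$, delete $\ell$ from all sets
  $\out(q)$. Negation is handled by Prop.~\ref{P-complement}.

  A sentence $\varphi$ is thus true iff its automaton $\cM$ outputs the
  empty tuple. Apply Prop.~\ref{P-domain} with $D=\{\varepsilon\}$. It
  shows that we can take for $\red(\varphi)$ the disjunction of the
  sentences $\delta'_q(\emptyset,\emptyset,\dots,\emptyset)$ over all
  initial states $q$ of~$\cM'$.
\end{proof}

By Example~\ref{E-ideals}(2), Theorem~\ref{T-SS} contains the
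$(\MSO^\mch,\MSO^\w)$-compatibility proved in~\cite{Kus08}. From
Theorem~\ref{T-M} and parts (1) and (3) of the same example, we obtain

\begin{corollary}\label{C-regular}
  If $\kappa$ is regular, then the finitary Muchnik-iteration, and hence
  also the finitary Shelah-Stupp-iteration, is
  $\MSO^{<\kappa}$-compatible.
\end{corollary}

As long as the logic on the base structure is $\MSO^\w$, one cannot go
beyond the finitely branching sets.

\begin{proposition}\label{P-optimal}
  Let $J$ be a family of subsets of $\N^*$ that is closed under subsets
  and has a member that is not finitely branching. Then there are
  structures $\fA$ and $\fB$ with universe $\N$ and the same
  $\MSO^\w$-theory, and a sentence $\varphi$, such that
  $\fA^*\models^J\varphi$ and $\fB^*\models^J\neg\varphi$.
\end{proposition}

\begin{proof}
  Take $X\in J$ and $u$ such that $(\down X)(u)$ is infinite, and let
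  $P\subseteq(\down X)(u)$ be infinite with infinite complement in~$\N$.
  The set $Y=X\cap uP\N^*$ belongs to $J$ and satisfies $(\down
  Y)(u)=P$. Let $\fA=(\N,\sqsubseteq)$ be a copy of $\fT_\infty$ in which
  $P$ is a chain, and let $\fB$ be a copy of $\fT_\omega$ (see
  Prop.~\ref{P-Kuske}). Let $\varphi$ state that, for some set $Y$ and
  some word $u$, the children of $u$ in $\down Y$ form a nonempty set
  without a $\hat\sqsubseteq$-maximal element. This holds in~$\fA^*$. It
  fails in $\fB^*$ since $\fB$ has no infinite ascending chain.
\end{proof}

\begin{remark}
  In Theorem~\ref{T-M}, $\MSO^\fa$ cannot be replaced by $\MSO^\fb$.
  With the clone predicate, one can state that the letters along some
  infinite branch are strictly increasing, which separates the
  iterations of $\fT_\infty$ and~$\fT_\omega$. This is the observation
  behind Kuske's negative result.
\end{remark}

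\section{Infinitary iterations are $\MSO^{<\aleph_1}$-compatible}
\label{S-countable}

We code countable sets of infinite words by sets of finite words, in the
spirit of Rabin's treatment of $F_\sigma$-sets~\cite{Rab69}. For
$Z\subseteq A^*$, let $\lim Z$ be the set of all $w\in A^\omega$ for
which $\down w\setminus Z$ is finite. Call $Z$ a \emph{selector} if
$|Z(u)|\le1$ for all $u\in A^*$.

\begin{lemma}\label{L-selector}
  \begin{enumerate}[(1)]
  \item If $Z$ is a selector, then there is an injection from $\lim Z$
    into $Z$ that maps each word to one of its nonempty prefixes.
  \item Every countable set $W\subseteq A^\omega$ equals $\lim Z$ for
    some countable selector~$Z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Map $w$ to a nonempty prefix from which on all finite prefixes of
  $w$ lie in~$Z$. One recovers $w$ from this prefix by following~$Z$.

  (2) List $W$ as $w_0,w_1,\dots$ without repetitions. For $u\in\down
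  W$, let $i(u)$ be the least $i$ with $u\prec w_i$, and put the prefix
  of $w_{i(u)}$ of length $|u|+1$ into~$Z$. This defines a countable
  selector. All sufficiently long finite prefixes $u$ of $w_j$ satisfy
  $i(u)=j$, so $W\subseteq\lim Z$. If $ua\in Z$, then $i(ua)=i(u)$.
  Hence, along any $w\in\lim Z$, the function $i$ eventually takes a
  constant value $j$, and then $w=w_j$.
\end{proof}

\begin{theorem}\label{T-countable}
  The infinitary Muchnik-iteration, and hence also the infinitary
  Shelah-Stupp-iteration, is $\MSO^{<\aleph_1}$-compatible.
\end{theorem}

\begin{proof}
  By Cor.~\ref{C-regular}, it suffices to translate sentences about
  $(\fA^\infty,\clone)$ into sentences about $(\fA^*,\clone)$. Represent
  a word $x\in A^\infty$ by $\down x$. The representatives are precisely
  the trees that are chains, and they are countable. The order $\preceq$
  becomes inclusion. The word $x$ is finite iff $\down x$ has a greatest
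  element, which then is~$x$. Hence the remaining relations are
  definable as well. Represent a countable subset of $A^\infty$ by a
  pair $(X,Z)$ that consists of a countable set $X\subseteq A^*$ and a
  countable selector $Z$ and that stands for $X\cup\lim Z$. By
  Lemma~\ref{L-selector}, exactly the countable sets arise in this way.
  Finally, $x\in X\cup\lim Z$ is a first-order property of $\down x$,
  $X$, and~$Z$.
\end{proof}

\begin{remark}\label{R-weak}
  If $X$ ranges over finite sets and $Z$ over multichains, then
  $X\cup\lim Z$ ranges over the finite subsets of~$A^\infty$. So the
  same translation, followed by Theorem~\ref{T-SS}, recovers Kuske's
  result that the infinitary Shelah-Stupp-iteration is
  $\MSO^\w$-compatible.
\end{remark}

\section{No iteration is $\MSO^{<\kappa}$-compatible for singular
  $\kappa$}
\label{S-singular}

Monadic logic cannot express that a set without relations is finite.
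Both our negative results show that an iteration can detect some form of
infinity nevertheless. The next lemma turns this into undecidability. We
write $\fE+P$ for the disjoint union of a structure $\fE$ and a set $P$,
with a unary predicate for~$P$.

\begin{lemma}\label{L-halting}
  Let $t$ be the finitary or the infinitary Shelah-Stupp-iteration and
  let $\aleph_0\le\theta<\kappa$. Let $\fE$ be empty or have a decidable
  $\MSO^{<\kappa}$-theory. Suppose some $\MSO^{<\kappa}$-sentence
  $\varphi$ holds in $t(\fE+P)$ for $|P|=\theta$, but fails whenever
  $2\le|P|<\aleph_0$. Then $t$ and the corresponding Muchnik-iteration
  destroy $\MSO^{<\kappa}$-decidability.
\end{lemma}

\begin{proof}
  Choose disjoint sets $P_m$ for $m\in\N$ as follows. If the $m$-th
  Turing machine halts on the empty input after exactly $h$ steps, then
  $|P_m|=m+h+2$. If it does not halt, then $|P_m|=\theta$. Let $\fH$ be
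  the linear preorder with the classes $P_0<P_1<\cdots$. It has size
  $\theta$, so $\MSO^{<\kappa}$ is full $\MSO$ on~$\fH$.

  Given a quantifier depth $k$, one can compute $N$ such that all sets
  with at least $N$ elements satisfy the same $\MSO$-sentences of
  depth~$k$. Playing the Ehrenfeucht-Fra\"\i{}ss\'e-game class by class,
  we see that $\fH$ agrees up to depth $k$ with the preorder whose
  classes have the sizes $\min(|P_m|,N)$. These sizes are computable and
  equal $N$ for $m\ge N$. So the latter preorder is effectively
  $\MSO$-definable in $(\N,\le)$, and B\"uchi's theorem shows that the
  theory of $\fH$ is decidable.

  Let $\fA$ be the disjoint union of $\fE$ and~$\fH$. A subset of $\fA$
  has size less than $\kappa$ iff both its parts do. Hence the usual
  composition argument for disjoint unions applies, and the
  $\MSO^{<\kappa}$-theory of $\fA$ is decidable.

  In $t(\fA)$, the finite words whose last letter lies in $\fE$, or in
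  $P_m$, resp., are first-order definable, effectively in~$m$. Hence so
  is the set of words all of whose letters lie in $\fE$ or $P_m$, and
  this set carries a definable copy of $t(\fE+P_m)$. The relativization
  of $\varphi$ to this copy is true iff the $m$-th machine does not
  halt. So the theory of $t(\fA)$ is undecidable, and it remains so when
  the clone predicate is added.
\end{proof}

Let $\theta$ be an infinite cardinal and let $\fE=(E,\sim)$ be an
equivalence relation with infinite classes $E_i$ for $i<\theta$. We call
an ideal $K$ on $E$ \emph{suitable} if
\begin{enumerate}[(K1)]
\item $K$ contains $\bigcup_{i<j}E_i$ for all $j<\theta$, and every set
  that meets each class in a finite set, and
\item for every $X\in K$, the set $\{i\mid E_i\setminus X\text{ is
  finite}\}$ is bounded in~$\theta$.
\end{enumerate}

\begin{lemma}\label{L-suitable}
  If $K$ is suitable, then $\{\varphi\mid\fE\models^K\varphi\}$ is
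  decidable.
\end{lemma}

\begin{proof}
  One example is the ordinal $\omega^2$, divided into its consecutive
  copies of $\omega$, with the ideal of all sets that meet almost all
  classes in a finite set. This equivalence and this ideal are
  $\MSO$-definable in $(\omega^2,\le)$, whose $\MSO$-theory is
  decidable~\cite{Rab69}. It therefore suffices to show that any two
  examples $(\fE,K)$ and $(\fE',K')$, possibly with different~$\theta$,
  have the same theory. We use only set variables, with the atomic
  formulas ``$X\subseteq Y$'' and ``some class meets both $X$
  and~$Y$''.

  An $\ell$-tuple $\bar X$ from $K$ divides $E$ into $2^\ell$ possibly
  empty \emph{cells}. The \emph{outer cell} is $E\setminus\bigcup\bar
  X$. For $n\ge1$, the \emph{$n$-profile} of an index $i$ lists the
  numbers $\min(n,|E_i\cap c|)$ for all cells~$c$. For $s\ge1$, the
  \emph{$s$-size} of a set $H$ of indices is $\infty$ if $H$ is
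  unbounded, and $\min(s,|H|)$ otherwise. Tuples $\bar X$ from $K$ and
  $\bar X{}'$ from $K'$ are \emph{$(n,s)$-similar} if, for every
  $n$-profile, the two sets of indices with this profile have the same
  $s$-size. The empty tuples are $(n,s)$-similar for all $n$ and $s$,
  and similar tuples satisfy the same atomic formulas. Let
  $N=(n+1)^{2^{\ell+1}}$. By symmetry and induction on formulas, it is
  enough to prove:
  \begin{quote}
    If the $\ell$-tuples $\bar X$ and $\bar X{}'$ are $(2n,sN)$-similar
    and $Y\in K$, then $(\bar X,Y)$ and $(\bar X{}',Y')$ are
    $(n,s)$-similar for some $Y'\in K'$.
  \end{quote}

  Fix a $2n$-profile, and let $H$ and $H'$ be the two sets of indices
  with this profile. The $n$-profiles with respect to $(\bar X,Y)$
  divide $H$ into at most $N$ parts. We divide $H'$ into corresponding
  parts with the same $s$-sizes. If $|H|<sN$, then $|H'|=|H|$ and we
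  copy the partition. If $H$ is bounded and $|H|\ge sN$, then some part
  has at least $s$ elements. We give each of the other parts as many
  indices as its $s$-size demands, and this part receives the remainder.
  If $H$ is unbounded, then so are $H'$ and at least one part. We match
  the bounded parts by finite sets and split the remainder into the
  required number of unbounded sets.

  Each $i\in H'$ has now been assigned an $n$-profile. We choose $Y'\cap
  E'_i$ so as to realize it, treating each cell of $\bar X{}'$
  separately. This is possible by the same counting argument, with two
  parts and threshold~$n$. Suppose that $i$ lies in an unbounded part.
  By (K2), applied to $Y\cup\bigcup\bar X$, its assigned profile gives
  the value $n$ to the new outer cell. So this cell may receive the
  remainder, and we can choose $Y'\cap E'_i$ with only finitely many
  elements outside $\bigcup\bar X{}'$. Doing this for all $2n$-profiles
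  defines~$Y'$. As there are only finitely many bounded parts, (K1)
  gives $Y'\in K'$.
\end{proof}

\begin{theorem}\label{T-singular}
  If $\kappa$ is singular, then all four iterations destroy
  $\MSO^{<\kappa}$-decidability.
\end{theorem}

\begin{proof}
  Let $\theta=\mathrm{cf}(\kappa)<\kappa$. Choose $\fE$ such that the
  sizes of the classes $E_i$, $i<\theta$, form an increasing sequence of
  infinite cardinals with supremum~$\kappa$. The ideal $[E]^{<\kappa}$
  is suitable: (K1) holds since $\theta<\kappa$ and all $|E_j|<\kappa$,
  and (K2) holds since $|E_i|>|X|$ for all large~$i$. By
  Lemma~\ref{L-suitable}, the $\MSO^{<\kappa}$-theory of $\fE$ is
  decidable.

  In either Shelah-Stupp-iteration of $\fE+P$, consider the following
  sentence~$\varphi$: there is a set $X\subseteq PE$ of two-letter words
  that contains at most one child of each $p\in P$, such that no set
  contains all words that are $\hat\sim$-related to an element of~$X$.
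  If $P$ is finite, these words form finitely many copies of classes of
  $\fE$. They are fewer than $\kappa$ in number, so $\varphi$ fails. If
  $P=\{p_i\mid i<\theta\}$ has size $\theta$, choose $e_i\in E_i$ and put
  $X=\{p_ie_i\mid i<\theta\}$. Then $|X|<\kappa$, but
  $\bigcup_{i<\theta}p_iE_i$ has size $\kappa$, so $\varphi$ holds. Now
  apply Lemma~\ref{L-halting}.
\end{proof}

\section{Infinitary iterations are not $\MSO^{<\kappa}$-compatible for
  $\kappa\ge\aleph_2$}
\label{S-uncountable}

\emph{In this section, $\kappa\ge\aleph_2$, and $P$ is a set without
relations with $2\le|P|\le\aleph_1$. All sentences are evaluated in
$P^\infty$ in the logic $\MSO^{<\kappa}$.}

We look for a sentence that fails for all finite $P$ but holds for
$P=\N$ or for $P=\omega_1$. The plan is as follows. For $P=\omega_1$,
there is a set of branches that is large, but has a small intersection
with every tree of bounded degree. If finite alphabets admit no
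comparable sets, we are done. If they do, then they also admit sets
resembling Luzin sets. Either $\N$ does not, and we are done again, or
we can use such a set to build a set of branches over $\N$ that has no
counterpart over a finite alphabet.

Call $W\subseteq P^\omega$ \emph{thin} if $W\subseteq\lim Z$ for some
selector $Z$, and \emph{thick} otherwise. By Lemma~\ref{L-selector},
countable sets are thin, and for countable $P$, the thick sets are
exactly the uncountable ones. A tree $T\subseteq P^*$ is a
\emph{$k$-tree} if $|T(u)|\le k$ for all $u$, and it is \emph{proper} if
$T(u)\ne P$ for all~$u$. (Coverings by $k$-trees have been studied in
set theory by Newelski and Ros{\l}anowski~\cite{NewR93}.) A
\emph{pruning} of $T$ is a tree $T'\subseteq T$ such that $T'(u)\ne
T(u)$ whenever $|T'(u)|\ge2$. We consider the following statements,
where $k\ge1$ and where $W$ ranges over subsets of $P^\omega$ of size
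less than~$\kappa$.
\begin{itemize}
\item[$\alpha_k$:] There is a thick $W$ such that $W\cap[T]$ is thin for
  every $k$-tree~$T$.
\item[$\beta$:] There is a thick $W$ such that $W\cap[T]$ is thin for
  every proper tree~$T$.
\item[$\gamma$:] There is a thick $W$ such that every tree $T$ with
  $W\cap[T]$ thick has a pruning $T'$ with $W\cap[T']$ thick.
\end{itemize}
Since $|P^*|<\kappa$, we can quantify over all trees and all selectors.
So these statements are $\MSO^{<\kappa}$-sentences. Below, new witnesses
are obtained as images of subsets of given ones, and therefore have size
less than $\kappa$ as well.

The witness in the first lemma is Stone's classical example of a metric
space that is not $\sigma$-discrete~\cite{Sto63}.

\begin{lemma}\label{L-Stone}
  For $P=\omega_1$, all sentences $\alpha_k$ hold.
\end{lemma}

\begin{proof}
  For each countable limit ordinal $\xi$, choose a strictly increasing
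  sequence $w_\xi\in P^\omega$ with supremum~$\xi$. Let $W$ be the set
  of these $\aleph_1$ sequences. A $k$-tree $T$ is countable, so its
  letters are bounded in~$\omega_1$. Hence $W\cap[T]$ is countable and
  thus thin.

  Suppose $W$ is thin. By Lemma~\ref{L-selector}(1), there are pairwise
  distinct nonempty finite prefixes $u_\xi$ of the words~$w_\xi$. The
  last letter of $u_\xi$ is less than~$\xi$. By Fodor's lemma, this
  letter is the same for uncountably many~$\xi$. But only countably many
  increasing words end in a given countable ordinal, a contradiction.
\end{proof}

\begin{lemma}\label{L-finite}
  Let $P$ be finite.
  \begin{enumerate}[(1)]
  \item The sentence $\gamma$ fails for $P$.
  \item If $\alpha_k$ holds for $P$, then $\beta$ holds for every set
    $P'$ with $2\le|P'|\le k$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $W\subseteq P^\omega$ be uncountable. Let $n$ be the least number
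  such that $W\cap[T]$ is uncountable for some $n$-tree $T$, and fix
  such a tree. Then $2\le n\le|P|$.

  (1) Every pruning of $T$ is an $(n-1)$-tree. So $W$ does not
  witness~$\gamma$.

  (2) Suppose $W$ witnesses $\alpha_k$. Then $n>k\ge|P'|$. For each
  $u\in T$, choose a map $f_u:T(u)\to P'$ that is surjective if
  $|T(u)|=n$. Define $f$ on $T$ by $f(\varepsilon)=\varepsilon$ and
  $f(ua)=f(u)f_u(a)$, and extend it to $[T]$ in the obvious way. If $S$
  is a proper tree over $P'$, then $f^{-1}(S)$ is an $(n-1)$-tree. Hence
  only countably many $w\in W\cap[T]$ satisfy $f(w)\in[S]$. Since
  $|P'|\ge2$, this applies in particular to $S=\down x$ for any infinite
  word $x$ over~$P'$. So $f$ is countable-to-one on $W\cap[T]$. It
  follows that $f(W\cap[T])$ is uncountable and witnesses~$\beta$.
\end{proof}

\begin{lemma}\label{L-N}
  For $P=\N$, the sentence $\beta$ implies $\gamma$.
\end{lemma}

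\begin{proof}
  Let $\Gamma$ be the set of nonempty finite words over $\N$, regarded
  as a countably infinite alphabet. If $\beta$ holds for $\N$, then it
  has a witness $L\subseteq\Gamma^\omega$. For $s\in\Gamma$, let
  $s^{+j}$ be obtained by adding $j$ to each entry of~$s$. Define
  $h:\Gamma^\infty\to\N^\infty$ by concatenation:
  \[
    h(s_0s_1s_2\cdots)=s_0^{+0}\,s_1^{+1}\,s_2^{+2}\cdots\ .
  \]
  We show that $W=h(L)$ witnesses~$\gamma$. For $u\in\Gamma^*$, let $|u|$
  be its length over $\Gamma$, and consider the tree
  \[
    N_u=\down\bigl(h(u)\,\{j\in\N\mid j\ge|u|\}^*\bigr)\ .
  \]
  We have $N_{us}\subseteq N_u$ for $s\in\Gamma$, and $h(w)\in[N_u]$
  whenever $u\prec w\in\Gamma^\omega$. Moreover, each word in $N_u$ is a
  prefix of $h(us)$ for some $s\in\Gamma$.

  We claim that the following holds for every tree $T\subseteq\N^*$.
  \begin{itemize}
  \item[$(*)$] All but countably many $w\in L$ with $h(w)\in[T]$ have a
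    finite prefix $u$ with $N_u\subseteq T$.
  \end{itemize}
  The set $S=\{u\in\Gamma^*\mid h(u)\in T,\ N_u\not\subseteq T\}$ is
  prefix-closed, and it contains all finite prefixes of every exception
  to~$(*)$. If $u\in S$, then some word in $N_u\setminus T$ is a prefix
  of some $h(us)$, and so $us\notin S$. Thus $S$ is empty or a proper
  tree, and $(*)$ follows from the choice of~$L$.

  A tree of the form $\down x$ with $x\in\N^\omega$ contains no~$N_u$.
  By $(*)$, the map $h$ is therefore countable-to-one on $L$, and $W$ is
  uncountable. Now let $T$ be a tree with $W\cap[T]$ uncountable. By
  $(*)$ and since $\Gamma^*$ is countable, there are $u\in\Gamma^*$ and
  $s\in\Gamma$ such that $N_u\subseteq T$ and uncountably many words
  from $L$ extend~$us$. Put $T'=N_{us}\subseteq T$. Then $W\cap[T']$ is
  uncountable. If $|T'(v)|\ge2$, then $v$ extends $h(us)$, and the
  letter $|u|$ belongs to $N_u(v)\subseteq T(v)$ but not to~$T'(v)$. So
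  $T'$ is a pruning of~$T$.
\end{proof}

\begin{theorem}\label{T-uncountable}
  If $\kappa\ge\aleph_2$, then both infinitary iterations destroy
  $\MSO^{<\kappa}$-decidability.
\end{theorem}

\begin{proof}
  We apply Lemma~\ref{L-halting} with $\fE$ empty. If some $\alpha_k$
  fails for all finite $P$, then, by Lemma~\ref{L-Stone}, we can take
  $\varphi=\alpha_k$ and $\theta=\aleph_1$. Otherwise, each $\alpha_k$
  holds for some finite~$P$. By Lemma~\ref{L-finite}, the sentence
  $\beta\land\neg\gamma$ then holds for all finite $P$ with $|P|\ge2$.
  By Lemma~\ref{L-N}, we can take $\varphi=(\beta\to\gamma)$ and
  $\theta=\aleph_0$.
\end{proof}

\section{Summary}
\label{S-summary}

Taken together, the results settle all four iterations for all infinite
cardinals.

\begin{theorem}\label{T-summary}
  Let $\kappa$ be an infinite cardinal. An iteration is
  $\MSO^{<\kappa}$-compatible if its entry in Table~\ref{tab:sum}
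  is~$+$, and it destroys $\MSO^{<\kappa}$-decidability if its entry
  is~$-$.
\end{theorem}

\begin{table}[ht]
  \centering
  \begin{tabular}{l|cccc}
    & $\kappa=\aleph_0$ & $\kappa=\aleph_1$
    & $\kappa\ge\aleph_2$ regular & $\kappa$ singular\\\hline
    Shelah-Stupp       & $+$ (K) & $+$ (A) & $+$ (A) & $-$ (C)\\
    Muchnik            & $+$ (A) & $+$ (A) & $+$ (A) & $-$ (C)\\
    inf.\ Shelah-Stupp & $+$ (K) & $+$ (B) & $-$ (D) & $-$ (C)\\
    inf.\ Muchnik      & $-$ (K) & $+$ (B) & $-$ (D) & $-$ (C)
  \end{tabular}
  \caption{Compatibility with $\MSO^{<\kappa}$}
  \label{tab:sum}
\end{table}

In the table, (A) refers to Cor.~\ref{C-regular}, (B) to
Theorem~\ref{T-countable}, (C) to Theorem~\ref{T-singular}, and (D) to
Theorem~\ref{T-uncountable}. The entries marked (K) are due to
Kuske~\cite{Kus08}; see Cor.~\ref{C-regular}, Remark~\ref{R-weak}, and
Prop.~\ref{P-Kuske}.

Thus the logic of countable sets is the only one among the logics
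$\MSO^{<\kappa}$ that is compatible with all four iterations. The clone
predicate makes a difference in just one place, namely for the
infinitary iterations and $\kappa=\aleph_0$.

\end{document}
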